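# Consecutive collision orbits from the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Zhao proved that, below the first critical value, the planar circular restricted three-body problem has either a periodic collision orbit or infinitely many consecutive collision orbits. We give a short, self-contained proof. Its only topological input is the finite-dimensional Borsuk–Ulam theorem. The star-shapedness of the energy surface, which earlier proofs quote, is also proved here.

## 1. The theorem and its history

Identify the plane with $\mathbb C$. Let $0<\mu<1$ and $\nu=1-\mu$. In rotating coordinates, place the mass $\nu$ at $0$ and the mass $\mu$ at $1$. The Hamiltonian is

$$
H(q,p)=\tfrac12|p-iq|^2+U(q),\qquad
U(q)=-\tfrac12|q-\mu|^2-\frac{\nu}{|q|}-\frac{\mu}{|q-1|}.
$$

This is the Hamiltonian of [FZ] with the momentum translated by the constant $i\mu$. (We use the attractive sign for the two gravitational terms, which is misprinted in the arXiv version of [FZ].)

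A *consecutive collision orbit* is a collision-free solution on a finite interval $(0,t_0)$ with $q(t)\to0$ at both ends. A *periodic collision orbit* is a periodic orbit of the regularized flow that contains a collision with $0$.

**Theorem** (Frauenfelder–Zhao). *Let $0<\mu<1$, and let $c$ be below the first critical value of $H$. Then the bounded component of $\{H=c\}$ around the primary $0$ carries a periodic collision orbit or infinitely many consecutive collision orbits.*

The statement for the other primary follows from the substitution $(q,p,\mu)\mapsto(1-q,\,i-p,\,1-\mu)$.

### Previous proofs

The proof in [FZ] starts from the theorem of Albers, Frauenfelder, van Koert and Paternain [AFKP] that the Moser-regularized energy surface is fiberwise star-shaped in $T^*S^2$. It then uses Rabinowitz Floer homology, Merry's isomorphism with the homology of the based loop space, and the continuity and unboundedness of spectral invariants.

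Ruck [Ru] obtained a version for symmetric orbits, using Levi-Civita coordinates and equivariant Rabinowitz Floer homology. Kang and Ruck [KR] treated energies slightly above the first critical value, and Broćić and Frauenfelder [BF] reproved that extension with wrapped Floer homology. All these proofs rest on [AFKP] and on a Floer theory. By a different method, Colin, Hryniewicz and Rechtman [CHR] find infinitely many chords for three-dimensional Reeb flows that are assumed to have a Birkhoff section.

### What is new

The contribution is a proof of the full theorem that needs no Floer theory, loop space homology or genericity argument, and that does not assume the result of [AFKP]. It has two steps.

1. **Star-shapedness (§2).** At fixed momentum, $H$ is concave along rays from the primary, up to the distance of the first Lagrange point. This implies at once that the Levi-Civita energy surface is star-shaped. The two inequalities in Lemma 1 go back to [AFKP]. We give short proofs and use them directly, so that no monotonicity lemma for $U$ and no estimate near collisions is needed.

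2. **Long trajectories between collisions (§3).** These are critical points of an even Rayleigh quotient. On trigonometric polynomials, Borsuk–Ulam gives a critical value comparable to any prescribed integer $k\ge1$, with bounds independent of the degree. Arzelà–Ascoli then gives a true solution.

The techniques in the second step are classical. They are the Lusternik–Schnirelmann argument for even functions, together with homogenization and Fourier truncation as in Rabinowitz [Ra]. Related chord theorems under antipodal symmetry are due to Givental [Gi] and to Guo and Liu [GL], so I claim no novelty for the abstract existence statement in §3. The antipodal symmetry of the Levi-Civita surface was already exploited, within Floer theory, in [Ru].

We use the Borsuk–Ulam theorem [Bo] in the following form.

> If $V$ and $Y$ are finite-dimensional Euclidean spaces with $\dim Y<\dim V$, then every continuous odd map from the unit sphere of $V$ to $Y$ has a zero.

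## 2. The energy surface is star-shaped

On the real interval $(0,1)$, the function $U$ tends to $-\infty$ at both ends. It therefore has a maximum at some point $d$, the first Lagrange point. Since $U(\bar q)=U(q)$, the point $(d,id)$ is a critical point of $H$ with value $U(d)$. Hence

$$c<U(d).$$

Put $\delta=1-d$. Since $d-\mu=\nu d-\mu\delta$, the equation $U'(d)=0$ reads $\nu(1-d^3)/d^2=\mu(1-\delta^3)/\delta^2$. Dividing by $d\delta$ gives

$$
(1+d+d^2)\frac{\nu}{d^3}=(1+\delta+\delta^2)\frac{\mu}{\delta^3}\ \ge\ \frac{\mu}{\delta^3}. \tag{1}
$$

**Lemma 1.** *Fix $p,\xi\in\mathbb C$ with $|\xi|=1$, and let $h(r)=H(r\xi,p)$ for $0<r\le d$. Then $h(d)\ge U(d)$ and $h''\le0$.*

*Proof.* Write $q=r\xi$ and $\rho=|q-1|\ge\delta$.

We have $|q-\mu|^2=\nu r^2+\mu\rho^2-\mu\nu$. So on the circle $|q|=d$,

$$U=\text{const}-\mu\, g(\rho),\qquad g(\rho)=\tfrac12\rho^2+\frac1\rho,\qquad 1-d\le\rho\le1+d .$$

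The function $g$ is convex, and $g(1-d)-g(1+d)=2d^3/(1-d^2)>0$. Thus $g$ is largest at $\rho=1-d$, that is, at $q=d$. This gives $h(d)\ge U(d\xi)\ge U(d)$.

For the concavity, let $\kappa=\rho'(r)=(r-\operatorname{Re}\xi)/\rho$. Then

$$\kappa'=\frac{1-\kappa^2}{\rho},\qquad 1=r^2+\rho^2-2r\rho\kappa. \tag{2}$$

The terms of $H$ that are quadratic in $q$ cancel, so $h$ is an affine function of $r$ minus $\nu/r+\mu/\rho$. Hence

$$h''=-\frac{2\nu}{r^3}+\frac{\mu(1-3\kappa^2)}{\rho^3}.$$

This is negative if $3\kappa^2\ge1$, so we may assume $|\kappa|<\frac35$. By (1) and $r\le d$, it suffices to show that

$$(1+d+d^2)\,(\delta/\rho)^3\le2. \tag{3}$$

If $d\le\frac12$, then (3) follows from $\rho\ge\delta$. If $d>\frac12$, then $\rho>\frac65\delta$, because otherwise (2) would give

$$1\le d^2+\tfrac{36}{25}\delta^2+\tfrac{36}{25}d\delta=d^2+\tfrac{36}{25}\delta<d^2+(1+d)\delta=1 .$$

The left side of (3) is then at most $3(5/6)^3<2$. ∎

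Now apply the Levi-Civita map

$$\Phi(z,w)=(q,p)=\Big(z^2,\ \frac{w}{2\bar z}\Big),\qquad z\neq0 .$$

It is a double covering that identifies $u=(z,w)$ with $-u$. It is symplectic, since $\operatorname{Re}(\bar p\,dq)=\operatorname{Re}(\bar w\,dz)$. The function

$$
K=|z|^2(H\circ\Phi-c)=\tfrac18\big|w-2i|z|^2z\big|^2-\nu-|z|^2\Big(c+\tfrac12|z^2-\mu|^2+\frac{\mu}{|z^2-1|}\Big)
$$

is even in $u$ and smooth on $\{|z|<1\}$, including $z=0$. Set

$$\Sigma=\{K=0,\ |z|^2<d\}\subset\mathbb C^2=\mathbb R^4 .$$

At points of $\Sigma$ with $z\ne0$, the Hamiltonian vector field of $K$ is $|z|^2$ times that of $H\circ\Phi$. The flow of $K$ on $\Sigma$ is the regularized flow, and collisions are the points with $z=0$. (Its quotient by $\pm1$ is, up to a change of time, the Moser regularization used in [FZ]; see [FK, Chapter 4].)

**Lemma 2.** *Every ray from the origin of $\mathbb R^4$ meets $\Sigma$ exactly once, and the radial derivative of $K$ is positive there.*

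*Proof.* Consider the ray $\lambda(z,w)$, $\lambda>0$. If $z=0$, then $K=\lambda^2|w|^2/8-\nu$ along it, and the claim is clear.

If $z\neq0$, then $p$ and $\xi=q/|q|$ are constant along the ray. So $K=r\,(h(r)-c)$, where $r=\lambda^2|z|^2$ and $h$ is as in Lemma 1. Since $h(0+)=-\infty$ and $h(d)>c$, there is an $r\in(0,d)$ with $h(r)=c$. At every such $r$, concavity gives

$$h'(r)\ge\frac{h(d)-c}{d-r}>0 .$$

There cannot be two such points, since concavity would force $h'\le0$ at the larger one. ∎

For $u\ne0$, let $\lambda(u)>0$ be the number with $\lambda(u)u\in\Sigma$. It is smooth in $u$ by the implicit function theorem. Put $G(u)=\lambda(u)^{-2}$ and $G(0)=0$. Since $\Sigma=-\Sigma$,

$$G\text{ is smooth and positive on }\mathbb R^4\setminus\{0\},\qquad G(au)=a^2G(u)\ \text{ for all }a\in\mathbb R. \tag{4}$$

Thus $\Sigma=\{G=1\}$ is a three-sphere, and on it $\nabla G$ is a positive multiple of $\nabla K$. After a smooth change of time, the regularized flow is therefore

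$$\dot z=\nabla_wG,\qquad \dot w=-\nabla_zG. \tag{5}$$

Removing the circle $\{z=0\}$ from $\Sigma$ leaves a connected set, which $\Phi$ maps onto $\{H=c,\ 0<|q|<d\}$. Since $H>c$ when $|q|=d$, this image is exactly the component in the theorem.

## 3. Arbitrarily long trajectories from collision to collision

**Proposition 3.** *Let $G$ satisfy (4), and choose $0<\alpha\le\beta$ with $\alpha|u|^2\le2G(u)\le\beta|u|^2$. For every integer $k\ge1$ there is a solution $(z,w):[0,T]\to\{G=1\}$ of (5) with*

$$z(0)=z(T)=0,\qquad \pi k/\beta\le T\le\pi k/\alpha .$$

*Proof.* The Hessian of $G$ is homogeneous of degree $0$, hence bounded on $\mathbb R^4\setminus\{0\}$. So $G$ is $C^1$ on $\mathbb R^4$, with $\nabla G(0)=0$, and $\nabla G$ has a global Lipschitz constant $L$.

**Step 1: the Rayleigh quotient.** Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2([0,\pi],\mathbb R^4)$. Put $D(z,w)=(-\dot w,\dot z)$, so that (5) reads $Du=\nabla G(u)$. For $j\in\mathbb Z$, let

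$$E_j=\{\,t\mapsto(a\sin jt,\ a\cos jt)\ :\ a\in\mathbb R^2\,\}.$$

Every $u\in E_j$ satisfies $Du=ju$ and $z(0)=z(\pi)=0$. The spaces $E_j$ are mutually orthogonal, because $\int_0^\pi\cos((j-l)t)\,dt=0$ for $j\ne l$. Their span contains all $(a\sin jt,0)$ and $(0,a\cos jt)$, so it is dense in $L^2$.

Fix $N\ge k$. Let $X=\bigoplus_{|j|\le N}E_j$, let $S$ be its unit sphere, and let $P_N$ be the orthogonal projection onto $X$. On $X\setminus\{0\}$ define

$$R(u)=\frac{\langle Du,u\rangle}{2\int_0^\pi G(u)\,dt}.$$

Since $D$ is a symmetric operator on $X$,

$$\nabla R(u)=\frac{Du-R(u)\,P_N\nabla G(u)}{\int_0^\pi G(u)\,dt}.$$

This vector field is locally Lipschitz. It is odd and tangent to $S$, because $R(au)=R(u)$ for all real $a\neq0$. Hence $-\nabla R$ generates a flow $\psi_s$ of continuous odd maps of $S$.

**Step 2: a critical value in $I=[k/\beta,\,k/\alpha]$.** Put

$$V=\bigoplus_{-N\le j\le k}E_j,\qquad W=\bigoplus_{k\le j\le N}E_j .$$

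Then $R\le k/\alpha$ on $S\cap V$, and $R\ge k/\beta$ on $S\cap W$. The orthogonal complement $Y$ of $W$ in $X$ has dimension $\dim V-\dim E_k<\dim V$.

Given $s>0$, apply Borsuk–Ulam to the map $S\cap V\to Y$ given by $\psi_s$ followed by orthogonal projection. This yields $v\in S\cap V$ with $\psi_s(v)\in W$. Since $R$ is nonincreasing along the flow, the whole flow line from $v$ to $\psi_s(v)$ lies in the compact set $S\cap R^{-1}(I)$. Moreover,

$$\int_0^s\|\nabla R(\psi_\sigma v)\|^2\,d\sigma=R(v)-R(\psi_sv)\le k/\alpha .$$

So the minimum of $\|\nabla R\|^2$ on that compact set is at most $k/(\alpha s)$. As $s$ is arbitrary, the minimum is zero. We obtain $u_N\in X$ and $\tau_N\in I$ with

$$\|u_N\|=1,\qquad Du_N=\tau_N\,P_N\nabla G(u_N). \tag{6}$$

**Step 3: the limit $N\to\infty$.** By (6), $\|\dot u_N\|=\|Du_N\|\le Lk/\alpha$. Hence

$$|u_N(t)-u_N(t')|\le (Lk/\alpha)\,|t-t'|^{1/2}.$$

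Since also $\|u_N\|=1$, the $u_N$ are equicontinuous and uniformly bounded. By Arzelà–Ascoli, along a subsequence, $u_N\to u=(z,w)$ uniformly and $\tau_N\to\tau\in I$. The limit satisfies $\|u\|=1$ and $z(0)=z(\pi)=0$. Furthermore,

$$\|P_N\nabla G(u_N)-\nabla G(u)\|\le L\|u_N-u\|+\|P_N\nabla G(u)-\nabla G(u)\|\longrightarrow0 .$$

Integrating the equation in (6) from $0$ to $t$ and passing to the limit shows that $u$ is $C^1$ and $Du=\tau\nabla G(u)$.

This is a Hamiltonian equation, so $G(u)$ is a constant $m$, and $m>0$ because $\|u\|=1$. By homogeneity, $t\mapsto m^{-1/2}u(t/\tau)$ is the required solution, with $T=\pi\tau$. ∎

## 4. Proof of the theorem

Call a solution $[0,T]\to\Sigma$ of (5), with $T>0$, an *arc* if $z$ vanishes at $0$ and $T$ and nowhere in between.

Under $\Phi$ and the change to physical time, the interior of an arc becomes a consecutive collision orbit in the given component. Its physical duration is finite, since the factor in the change of time is $|z|^2$ times a continuous function on the compact set $\Sigma$. The orbit $q(t)$ determines $p=\dot q+iq$, and hence determines the arc up to sign. It therefore suffices to find infinitely many arcs, assuming that there is no periodic collision orbit.

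Fix $k\ge1$ and take the trajectory from Proposition 3. It is injective, because otherwise uniqueness for (5) would make it part of a periodic orbit through a collision.

At a collision we have $|w|^2=8\nu$, and $\dot z$ is a positive multiple of $\nabla_wK=w/4\neq0$. So the collision times are isolated, and they cut the trajectory into finitely many arcs. By injectivity these arcs have distinct initial points. Their durations add up to at least $\pi k/\beta$.

Since $k$ is arbitrary, the durations of all arcs have infinite sum. Hence there are infinitely many arcs. ∎

## References

[AFKP] P. Albers, U. Frauenfelder, O. van Koert, G. P. Paternain, *Contact geometry of the restricted three-body problem*, Comm. Pure Appl. Math. 65 (2012); arXiv:1010.2140.

[Bo] K. Borsuk, *Drei Sätze über die n-dimensionale euklidische Sphäre*, Fund. Math. 20 (1933).

[BF] F. Broćić, U. Frauenfelder, *Wrapped Floer homology and the circular restricted three-body problem*, arXiv:2507.23289.

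[CHR] V. Colin, U. Hryniewicz, A. Rechtman, *Homoclinic orbits, Reeb chords and nice Birkhoff sections for Reeb flows in 3D*, arXiv:2501.11725.

[FK] U. Frauenfelder, O. van Koert, *The Restricted Three-Body Problem and Holomorphic Curves*, Birkhäuser, 2018.

[FZ] U. Frauenfelder, L. Zhao, *Existence of either a periodic collisional orbit or infinitely many consecutive collision orbits in the planar circular restricted three-body problem*, Math. Z. 291 (2019); arXiv:1705.02244.

[Gi] A. Givental, *Nonlinear generalization of the Maslov index*, in: Theory of Singularities and its Applications, Adv. Soviet Math. 1, Amer. Math. Soc., 1990.

[GL] F. Guo, C. Liu, *Multiplicity of Lagrangian orbits on symmetric star-shaped hypersurfaces*, Nonlinear Anal. 69 (2008).

[KR] J. Kang, K. Ruck, *Consecutive collision orbits in the restricted three-body problem above the first critical energy value*, 2025.

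[Ra] P. H. Rabinowitz, *Periodic solutions of Hamiltonian systems*, Comm. Pure Appl. Math. 31 (1978).

[Ru] K. Ruck, *Tate homology and powered flybys*, arXiv:2203.16991.
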